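\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ks}{K^{\rm sep}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}
\title[Primes in orbits of $z^d+c$]{A short proof of the density theorem for primes in orbits of $z^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=z^d+c$ be defined over a global field containing a primitive $d$th root of unity, and suppose that $0$ has infinite orbit. Hamblen, Jones, and Madhu showed, under either of two hypotheses, that the primes dividing any given orbit of $f$ have density zero. We give a short proof that treats both hypotheses, and all global fields, at once. It uses no martingales and no theorems on integral or rational points of curves. The idea is to move the base point from $0$ to a distant preimage of $0$, where inertia supplies the automorphisms we need. The proof requires only that the iterates of $f$ have a bounded number of irreducible factors, and so it also covers new cases.
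\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field, let $d\geq 2$, and let $f(z)=z^d+c\in K[z]$. Write $f^n$ for the $n$-fold composition of $f$, with $f^0(z)=z$, and write
\[O_f(a_0)=\{f^n(a_0):n\geq 0\}\]
for the orbit of $a_0\in K$. We are concerned with the set of primes of $K$ that divide a non-zero element of this orbit:
\[P_f(a_0)=\{\q : v_\q(a)>0 \text{ for some non-zero } a\in O_f(a_0)\}.\]
Its size is measured by the Dirichlet density
\[D(S)=\lim_{s\to 1^+}\frac{\sum_{\q\in S}N(\q)^{-s}}{\sum_{\q}N(\q)^{-s}}.\]
For number fields, everything below holds for natural density as well. Our aim is to give a simple proof of the following theorem.

\begin{theorem}[Hamblen, Jones, and Madhu {\cite[Theorem 1]{HJM}}]\label{main}
Assume that the global field $K$ contains a primitive $d$th root of unity, that $O_f(0)$ is infinite, and that at least one of these conditions is satisfied:
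\begin{itemize}
\item[(1)] $|c|_v<1$ for a non-archimedean place $v$ of $K$ whose residue characteristic does not divide $d$;
\item[(2)] $d$ is prime, and there is $j\geq 0$ such that for every irreducible factor $g$ of $f^j$, the sequence $\pm g(f(0)),g(f^2(0)),g(f^3(0)),\ldots$ contains no $d$th power of an element of $K$.
\end{itemize}
Then $D(P_f(a_0))=0$ for all $a_0\in K$.
\end{theorem}

As in \cite[Theorem 8]{HJM}, irreducible factors are taken to be monic, and the sign in (2) is negative exactly when $d=2$ and $\deg g$ is odd. Conditions (1) and (2) enter our proof only through a consequence they share.

\begin{definition}
The polynomial $f$ is \emph{eventually stable} over $K$ if the number of irreducible factors of $f^n$ in $K[z]$ is bounded independently of $n$.
\end{definition}

\begin{theorem}\label{general}
Assume that the global field $K$ contains a primitive $d$th root of unity, that $O_f(0)$ is infinite, and that $f$ is eventually stable over $K$. Then $D(P_f(a_0))=0$ for all $a_0\in K$.
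\end{theorem}

Together with Lemma \ref{evstab} below, this gives Theorem \ref{main} and a little more.

\begin{corollary}\label{wild}
Theorem \ref{main} remains true when the restriction on the residue characteristic is removed from condition (1).
\end{corollary}

For example, the corollary applies to $z^4+2$ over $\mathbb{Q}(i)$, which satisfies neither (1) nor (2).

Following Odoni \cite{odoni}, one bounds the density of $P_f(a_0)$ by the proportion of elements of the Galois group of $f^n$ that fix a root. To show that this proportion tends to zero, \cite{HJM} uses the strategy of Jones \cite{galmart,quaddiv}, which has two main steps. The first is to show that the numbers of fixed roots eventually form a martingale. This is done by ramification theory in case (1), and by an analysis of permutation groups in case (2). The second is to show that infinitely many layers in the tower of splitting fields are as large as possible. This rests on Siegel's theorem for number fields, and on the theorem of Manin, Grauert, and Samuel for function fields. Martingales are also used in the recent work of Fari\~na-Asategui and Radi \cite{FR}, who settle the analogous fixed-point problem for geometric iterated Galois groups of polynomials by studying the action on subtrees at deep vertices. There the base point is transcendental and the group is self-similar.

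We need neither step. Burnside's lemma and convexity take the place of the martingale. The Diophantine theorems become unnecessary once the base point is allowed to move, and this is the main new point. The proof is self-contained apart from the Chebotarev density theorem and textbook facts on fields and valuations. The auxiliary arguments that we borrow are proved in full and credited where they appear.

Here is a sketch, in the order of the sections that follow. In Section \ref{irred} we show that for some $j$, every root $\beta$ of $f^j$ is \emph{stable}, meaning that all the polynomials $f^n(z)-\beta$ are irreducible over $K(\beta)$. In Section \ref{fpp} we attach to each iterated preimage $w$ of $0$ a limiting fixed-point proportion $p(w)$. It suffices to show that $p(\beta)=0$, and we find that $p(\beta)\leq p(w)$ for every iterated preimage $w$ of $\beta$. Moreover, $p(w)$ is small if the tower over $w$ has many maximal layers. In Section \ref{max} we produce such $w$. A prime modulo which $0$ and $\beta$ lie on a common $k$-cycle makes the $k$th layer over $w$ maximal, provided that the depth of $w$ is a large multiple of $k$. Infinitely many $k$ occur, and so we may take the depth to be a large common multiple of as many of them as we please.

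\section{Irreducibility of Iterates}\label{irred}

For the rest of the paper, $K$ is a global field containing a primitive $d$th root of unity $\zeta_d$, and $O_f(0)$ is infinite. Thus the characteristic of $K$ does not divide $d$, and the elements $f^n(0)$, $n\geq 0$, are distinct. We put $\mu_d=\langle\zeta_d\rangle$. By the chain rule,
\begin{equation}\label{chain}
(f^n)'(z)=d^n\prod_{i=0}^{n-1}f^i(z)^{d-1}.
\end{equation}
A multiple root of $f^n$ would therefore be a root of $f^i$ for some $i<n$, giving $f^{n-i}(0)=0$. Hence every $f^n$ is separable.

Let $T_n$ be the set of roots of $f^n$ in a separable closure $\Ks$, and let $T=\bigcup_{n\geq 0}T_n$. For $w\in T_m$, the set $f^{-n}(w)\subseteq T_{m+n}$ has $d^n$ elements. No point of $T$ is periodic, since its cycle would contain $0$.

\begin{definition}
A point $w\in T$ is \emph{stable} if $f^n(z)-w$ is irreducible over $K(w)$ for every $n\geq 1$.
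\end{definition}

Equivalently, $[K(x):K(w)]=d^n$ for all $n$ and all $x\in f^{-n}(w)$. By the tower law, every iterated preimage of a stable point is stable.

The two lemmas of this section are known. See \cite[Theorems 5 and 8]{HJM} and \cite[Theorem 1.7 and Proposition 2.1]{JL}; the Eisenstein-type argument is that of Jones and Levy.

\begin{lemma}\label{evstab}
If $|c|_v<1$ for some non-archimedean place $v$, or if condition (2) of Theorem \ref{main} holds, then $f$ is eventually stable over $K$.
\end{lemma}

\begin{proof}
In the first case, write $v$ additively with $v(K^*)=\mathbb{Z}$, and note that $c\neq 0$. By induction, $f^n(z)\equiv z^{d^n}$ modulo $v$ and $v(f^n(0))=v(c)$ for $n\geq 1$. Each monic irreducible factor $g$ of $f^n$ is $v$-integral and reduces to a power of $z$, so $v(g(0))\geq 1$. Hence there are at most $v(c)$ factors.

In the second case, let $g$ be an irreducible factor of $f^j$. It suffices to prove that $g\circ f^n$ is irreducible for all $n$. Suppose that $h=g\circ f^{n-1}$ is irreducible, and let $\alpha$ be a root of $h$. Then
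\[N_{K(\alpha)/K}(\alpha-c)=(-1)^{\deg h}h(c)=(-1)^{\deg h}g(f^n(0)).\]
For odd $d$ the sign is a $d$th power, and for $d=2$ it is the sign prescribed in (2). So this norm is not a $d$th power in $K$, and $\alpha-c$ is not a $d$th power in $K(\alpha)$. As $d$ is prime, $f(z)-\alpha=z^d-(\alpha-c)$ is irreducible over $K(\alpha)$. Its roots thus have degree $d\deg h$ over $K$, and $h\circ f=g\circ f^n$ is irreducible.
\end{proof}

\begin{lemma}\label{stablelevel}
If $f$ is eventually stable over $K$, then for some $j$ every point of $T_j$ is stable.
\end{lemma}

\begin{proof}
Choose $j$ so that $f^j$ has the greatest possible number of irreducible factors. For each such factor $g$ and each $n$, the polynomial $g\circ f^n$ is irreducible, since otherwise $f^{j+n}$ would have more factors. If $g(\beta)=0$ and $x\in f^{-n}(\beta)$, then $[K(x):K]=d^n\deg g=d^n[K(\beta):K]$.
\end{proof}

\section{Fixed-Point Proportions and Change of Base Point}\label{fpp}

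For $w\in T$ and $n\geq 0$, let $G_n(w)$ be the Galois group of $f^n(z)-w$ over $K(w)$, and put
\[p_n(w)=\frac{\#\{\sigma\in G_n(w):\sigma\text{ fixes a point of }f^{-n}(w)\}}{\#G_n(w)}.\]
The restriction map $G_n(w)\to G_{n-1}(w)$ is surjective, and an automorphism that fixes $x$ also fixes $f(x)$. Hence $1=p_0(w)\geq p_1(w)\geq\cdots$, and we may define
\[p(w)=\lim_{n\to\infty}p_n(w).\]

The link with densities is the Chebotarev theorem. It states that if a finite Galois extension of $K$ has group $G$, and $C\subseteq G$ is closed under conjugation, then the unramified primes with Frobenius class in $C$ have Dirichlet density $\#C/\#G$. For number fields this is also their natural density. The following consequence is standard; compare \cite[Theorem 2.1]{quaddiv}.

\begin{lemma}\label{cheb}
If $p(0)=0$, then $D(P_f(a_0))=0$ for all $a_0\in K$.
\end{lemma}

\begin{proof}
Fix $n\geq 1$. Discard the finitely many primes at which $c$ or $a_0$ is not integral, those dividing the discriminant of $f^n$, and those dividing a non-zero $f^m(a_0)$ with $m<n$. Any remaining $\q\in P_f(a_0)$ divides $f^m(a_0)$ for some $m\geq n$. Then $f^n$ has the root $f^{m-n}(a_0)$ modulo $\q$, so a Frobenius element at $\q$ fixes a point of $T_n$. Thus $P_f(a_0)$ has upper density at most $p_n(0)$. Now let $n\to\infty$.
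\end{proof}

The next lemma is what allows us to move the base point.

\begin{lemma}\label{move}
Let $\alpha\in T$ and $m\geq 0$, and let $w_1,\ldots,w_t$ represent the orbits of $G_m(\alpha)$ on $f^{-m}(\alpha)$. Then
\[p(\alpha)\leq p(w_1)+\cdots+p(w_t).\]
In particular, if $\alpha$ is stable, then $p(\alpha)\leq p(w)$ for all $w\in f^{-m}(\alpha)$.
\end{lemma}

\begin{proof}
Put $G=G_{m+n}(\alpha)$. If $\sigma\in G$ fixes a point $x\in f^{-(m+n)}(\alpha)$, then $\sigma$ lies in the stabilizer $G_w$ of $w=f^n(x)$ and has a fixed point in $f^{-n}(w)$. The fixed field of $G_w$ is $K(w)$, so restriction maps $G_w$ onto $G_n(w)$. Therefore
\[p_{m+n}(\alpha)\leq\sum_{w\in f^{-m}(\alpha)}\frac{p_n(w)}{[G:G_w]}=\sum_{i=1}^t p_n(w_i).\]
The equality holds because the orbit of $w$ has $[G:G_w]$ elements, and $p_n$ is constant on it. Now let $n\to\infty$.
\end{proof}

For $n\geq 1$, let $H_n(w)$ be the kernel of $G_n(w)\to G_{n-1}(w)$. The $d^{n-1}$ fibers of $f\colon f^{-n}(w)\to f^{-(n-1)}(w)$ have the form $\mu_d x$. Since $\mu_d\subset K$, an element of $G_n(w)$ that preserves a fiber acts on it as multiplication by an element of $\mu_d$. This gives an embedding
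\[H_n(w)\hookrightarrow\mu_d^{\,d^{n-1}},\]
with one coordinate for each fiber. We say $H_n(w)$ is \emph{maximal} if the embedding is onto. At a maximal layer, the fixed-point proportion drops by a definite amount.

\begin{lemma}\label{drop}
Suppose that $w$ is stable and $H_n(w)$ is maximal, and put $q=p_{n-1}(w)$. Then
\[p_{n-1}(w)-p_n(w)\geq q\,2^{-1/q}.\]
\end{lemma}

\begin{proof}
Choose $\sigma\in G_{n-1}(w)$ uniformly at random, and let $Y$ be its number of fixed points in $f^{-(n-1)}(w)$. The event $Y>0$ has probability $q>0$. The action is transitive, so $E(Y)=1$ by Burnside's lemma, and hence $E(Y\mid Y>0)=1/q$.

The lifts of $\sigma$ to $G_n(w)$ form a coset of $H_n(w)$. By maximality, a random lift acts on the $Y$ fibers over the fixed points of $\sigma$ by independent, uniformly distributed elements of $\mu_d$. It therefore has no fixed point with probability $(1-1/d)^Y\geq 2^{-Y}$. By the convexity of $y\mapsto 2^{-y}$,
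\[p_{n-1}(w)-p_n(w)\geq q\,E(2^{-Y}\mid Y>0)\geq q\,2^{-1/q}.\qedhere\]
\end{proof}

\section{Maximal Layers and Proof of the Main Theorem}\label{max}

We obtain maximal layers from primes modulo which the orbit of $0$ meets a given $\beta\in T$. That there are infinitely many such primes is well known for number fields, where it follows from Silverman's theorem on integral points in orbits \cite{silverman}; see also \cite{BGKT}. Because $\beta$ is not periodic, the pigeonhole principle is enough.

\begin{lemma}\label{primes}
Let $\beta\in T$. There are infinitely many non-archimedean places $v$ of $K(\beta)$ such that $|f^n(0)-\beta|_v<1$ for some $n\geq 1$.
\end{lemma}

\begin{proof}
Suppose not. Let $S$ consist of these places and the archimedean ones, and put $s=\#S$. We have $f^i(\beta)\neq\beta$ for all $i\geq 1$. By continuity, there is $\varepsilon>0$ such that for $v\in S$, $1\leq i\leq s$, and $x\in K(\beta)$,
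\[|x-\beta|_v<\varepsilon\quad\Longrightarrow\quad|f^i(x)-\beta|_v\geq\varepsilon.\]
Consider any $s+1$ consecutive terms of the sequence $(f^n(0))_{n\geq 1}$. For each $v\in S$, at most one of them is at $v$-adic distance less than $\varepsilon$ from $\beta$. So one of them is at distance at least $\varepsilon$ from $\beta$ for every $v\in S$.

It follows that infinitely many distinct elements $y=1/(f^n(0)-\beta)$ of $K(\beta)$ satisfy
\[|y|_v\leq 1/\varepsilon\ \text{ for }v\in S,\qquad |y|_v\leq 1\ \text{ for }v\notin S.\]
But these inequalities define a finite set. In a number field they confine $y$ to a bounded part of a lattice, and in a function field to a Riemann--Roch space over a finite field.
\end{proof}

A familiar way to prove that $H_k(w)$ is maximal is to use inertia at a prime that divides $f^k(0)-w$ exactly once and divides no earlier $f^i(0)-w$; see for instance Condition R in \cite{BDGHT}. Lemma \ref{primes} gives no control over multiplicities. The next lemma shows that none is needed if we follow the reduced cycle of $0$ far enough backwards. The non-increasing sequence of integers in its proof is adapted from the proof of \cite[Theorem 15]{HJM}, where it is used with $k=1$ to establish the martingale property.

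\begin{lemma}\label{inertia}
Let $v$ be a valuation on $\Ks$ with $v(K^*)=\mathbb{Z}$, $v(c)\geq 0$, and $v(d)=0$. Suppose that $0$ has exact period $k$ under $f$ modulo $v$. Let $w_0=0,w_1,w_2,\ldots$ satisfy
\[f^k(w_{i+1})=w_i\quad\text{and}\quad v(w_i)>0\qquad(i\geq 0),\]
and suppose that $w_i$ is stable for all large $i$. Then $H_k(w_i)$ is maximal for all large $i$.
\end{lemma}

\begin{proof}
Let a bar denote reduction modulo $v$. By \eqref{chain}, a multiple root $x$ of $\bar f^k$ satisfies $\bar f^\ell(x)=0$ for some $0\leq\ell<k$. Then $\bar f^{k-\ell}(0)=0$, which forces $\ell=0$ and $x=0$. The root $0$ has multiplicity at least $d$, since $\bar f^k$ is a polynomial in $z^d$. Its multiplicity is exactly $d$, since by \eqref{chain} the derivative vanishes there to order $d-1$.

Now $f^k(z)-w_i$ is monic and reduces to $\bar f^k$. Hence its roots of positive valuation are precisely the $d$ elements of the fiber $\mu_dw_{i+1}$, while its other roots are units with distinct reductions. Taking the product of all the roots gives
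\[d\,v(w_{i+1})=v(f^k(0)-w_i).\]
By induction, $v(w_i)=v(f^k(0))/d^i$ for $i\geq 1$.

Let $I\leq{\rm Gal}(\Ks/K)$ be the inertia group of $v$, consisting of the automorphisms that preserve $v$ and act trivially on its residue field. The fixed field of $I$ is unramified at $v$, so its value group is $\mathbb{Z}$ \cite[II.9]{neukirch}. Let $I_i$ be the stabilizer of $w_i$ in $I$. For $i\geq 1$, the number
\[N_i=[I:I_i]\,v(w_i)\]
is the valuation of the product of the $I$-orbit of $w_i$, and so it is a positive integer. We have $I_{i+1}\leq I_i$, and the $I_i$-orbit of $w_{i+1}$ lies in $\mu_dw_{i+1}$. Thus
\[\frac{N_{i+1}}{N_i}=\frac{[I_i:I_{i+1}]}{d}\leq 1.\]
The sequence $(N_i)$ is therefore eventually constant, and for large $i$ the group $I_i$ is transitive on $\mu_dw_{i+1}$.

For such $i$, choose $\tau\in I_i$ with $\tau(w_{i+1})=\zeta_dw_{i+1}$. It fixes the roots of $f^k(z)-w_i$ outside $\mu_dw_{i+1}$, because they have distinct reductions. So $\tau$ acts as $\zeta_d$ on one fiber and trivially on all the others. When $w_i$ is stable, $G_k(w_i)$ permutes the fibers transitively, and the conjugates of $\tau$ generate all of $\mu_d^{\,d^{k-1}}$.
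\end{proof}

\begin{theorem}\label{layers}
Let $\beta\in T_j$ be stable. There are infinitely many $k\geq 1$ with the following property: if $m$ is a sufficiently large multiple of $k$, then $H_k(w)$ is maximal for every $w\in f^{-(m-j)}(\beta)$.
\end{theorem}

\begin{proof}
All but finitely many of the places in Lemma \ref{primes} satisfy $v(c)\geq 0$ and $v(d)=0$. Take one that does, extend it to $\Ks$, and scale it so that $v(K^*)=\mathbb{Z}$. For some $n\geq 1$ we have $f^n(0)\equiv\beta$ modulo $v$, and so $f^{n+j}(0)\equiv 0$. Thus $0$ is periodic modulo $v$, say of exact period $k$, and $n+j=ak$ for some integer $a$. For each $k$, only finitely many places of $K(\beta)$ divide the non-zero element $f^k(0)$. Hence infinitely many $k$ arise in this way, and we show that each has the stated property.

The monic polynomial $f^n(z)-\beta$ has a constant term of positive valuation, so it has a root $w_a$ with $v(w_a)>0$. For the same reason, we may successively choose roots $w_{i+1}$ of $f^k(z)-w_i$ with $v(w_{i+1})>0$, for all $i\geq a$. For $0\leq i<a$ put $w_i=f^{(a-i)k}(w_a)$. These points also have positive valuation, and $w_0=f^j(\beta)=0$.

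For $i\geq a$ we have $w_i\in f^{-(ik-j)}(\beta)$, so $w_i$ is stable. By Lemma \ref{inertia}, $H_k(w_i)$ is maximal for all large $i$. Since $\beta$ is stable, every $w\in f^{-(ik-j)}(\beta)$ is Galois conjugate to $w_i$, and so $H_k(w)$ is maximal too.
\end{proof}

It remains to combine these results.

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{stablelevel}, there is $j$ such that every $\beta\in T_j$ is stable. By Lemma \ref{cheb}, and Lemma \ref{move} with $\alpha=0$, it suffices to show that $p(\beta)=0$ for each such $\beta$.

Suppose that $\delta=p(\beta)>0$, and choose an integer $r$ with $r\delta\,2^{-1/\delta}>1$. Take distinct $k_1,\ldots,k_r$ as in Theorem \ref{layers}, a sufficiently large common multiple $m$ of them, and any $w\in f^{-(m-j)}(\beta)$. Then $w$ is stable, and $H_{k_1}(w),\ldots,H_{k_r}(w)$ are all maximal. By Lemma \ref{move}, we have $p_n(w)\geq p(w)\geq\delta$ for every $n$. Since $q\,2^{-1/q}$ increases with $q$, Lemma \ref{drop} gives
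\[1\geq\sum_{i=1}^r\bigl(p_{k_i-1}(w)-p_{k_i}(w)\bigr)\geq r\delta\,2^{-1/\delta}>1,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{wild}]
In each case $f$ is eventually stable by Lemma \ref{evstab}, and so Theorem \ref{general} applies.
\end{proof}

\begin{remark}
The point $w$ above depends on $r$. We have not shown that the tower over a single base point has infinitely many maximal layers, which is the assertion of \cite[Theorem 26]{HJM} and the reason Diophantine geometry appears there. Lemma \ref{move} shows that the density theorem does not require it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGKT}
Benedetto, R.~L., D.~Ghioca, P.~Kurlberg, and T.~J. Tucker (2012).
\newblock A case of the dynamical Mordell--Lang conjecture.
\newblock {\em Math. Ann.\/}~{\em 352\/}(1), 1--26.
\newblock With an appendix by U.~Zannier.

\bibitem{BDGHT}
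Bridy, A., J.~R. Doyle, D.~Ghioca, L.-C. Hsia, and T.~J. Tucker (2021).
\newblock Finite index theorems for iterated Galois groups of unicritical polynomials.
\newblock {\em Trans. Amer. Math. Soc.\/}~{\em 374\/}(1), 733--752.

\bibitem{FR}
Fari\~na-Asategui, J. and S.~Radi (2026).
\newblock Fixed-point proportion of geometric iterated Galois groups.
\newblock Preprint, arXiv:2601.16173.

\bibitem{HJM}
Hamblen, S., R.~Jones, and K.~Madhu (2015).
\newblock The density of primes in orbits of $z^d+c$.
\newblock {\em Int. Math. Res. Not.\/}~{\em 2015\/}(7), 1924--1958.
\newblock Results are numbered here as in arXiv:1303.6513.

\bibitem{galmart}
Jones, R. (2007).
\newblock Iterated Galois towers, their associated martingales, and the $p$-adic Mandelbrot set.
\newblock {\em Compos. Math.\/}~{\em 143\/}(5), 1108--1126.

\bibitem{quaddiv}
Jones, R. (2008).
\newblock The density of prime divisors in the arithmetic dynamics of quadratic polynomials.
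\newblock {\em J. Lond. Math. Soc. (2)\/}~{\em 78\/}(2), 523--544.

\bibitem{JL}
Jones, R. and A.~Levy (2017).
\newblock Eventually stable rational functions.
\newblock {\em Int. J. Number Theory\/}~{\em 13\/}(9), 2299--2318.

\bibitem{neukirch}
Neukirch, J. (1999).
\newblock {\em Algebraic number theory}, Volume 322 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Berlin: Springer-Verlag.

\bibitem{odoni}
Odoni, R.~W.~K. (1985).
\newblock On the prime divisors of the sequence $w_{n+1}=1+w_1\cdots w_n$.
\newblock {\em J. London Math. Soc. (2)\/}~{\em 32\/}(1), 1--11.

\bibitem{silverman}
Silverman, J.~H. (1993).
\newblock Integer points, Diophantine approximation, and iteration of rational maps.
\newblock {\em Duke Math. J.\/}~{\em 71\/}(3), 793--829.

\end{thebibliography}
\end{document}
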